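\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{remark}[subsection]{Remark}

\def\BC{{\mathbb{C}}}
\def\BQ{{\mathbb{Q}}}
\def\BZ{{\mathbb{Z}}}
\def\CD{{\mathcal{D}}}
\def\CO{{\mathcal{O}}}
\def\CP{{\mathcal{P}}}
\def\CW{{\mathcal{W}}}
\def\fgl{{\mathfrak{gl}}}
\def\fsl{{\mathfrak{sl}}}
\def\fm{{\mathfrak{m}}}
\def\fu{{\mathfrak{u}}}
\def\fx{{\mathfrak{x}}}
\def\fy{{\mathfrak{y}}}
\def\br{{\mathbf{r}}}
\def\be{{\mathbf{e}}}
\def\bq{{\mathbf{q}}}
\def\bp{{\mathbf{p}}}
\def\bQ{\bar{Q}}
\def\ph{\varphi}
\def\e{\varepsilon}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Deformed $W$--algebras in type $A$ for arbitrary nilpotent}
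\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every partition $r_1+...+r_n=N$ we attach a two-parameter deformed $W$--algebra of $\fgl_N$. It is generated by finitely many explicit currents, which are sums of vertex operators over Gelfand--Tsetlin patterns. At generic level, we prove that it is the joint kernel of $N-1$ deformed screening operators, and that it is a flat formal deformation of the affine $W$--algebra of a nilpotent with Jordan blocks $r_1,...,r_n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\br=(r_1\leq ...\leq r_n)$ be a partition of $N\geq 2$, and let $f\in\fgl_N$ be a nilpotent of Jordan type $\br$. Drinfeld--Sokolov reduction at level $\kappa$ yields the vertex algebra:
$$
W^\kappa(\fgl_N,f)=W^\kappa(\fsl_N,f)\otimes(\text{rank one Heisenberg algebra})
$$
For $\br=(r,...,r)$, Negu\c{t} constructed an algebra $\CP_n^r$ and showed that it deforms the enveloping algebra of this $W$--algebra (\cite[Theorem 1.4]{N1}). The case of general $\br$ was left open in \cite{N1,N2}, and it is the subject of this paper. We assume that $\kappa\in\BC$ is generic, by which we mean transcendental. For a formal variable $h$, we set:
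$$
t=\frac 1{\kappa+N},\qquad q=e^{th/2},\qquad p=e^{h/2}
$$
In Section \ref{sec:w}, we attach to $\br$ a free field vertex algebra $V$ over $\BC[[h]]$, deformed screening operators $Q_1,...,Q_{N-1}$, and currents $W_\be\in V$. Each current is a finite sum of vertex operators, with explicit coefficients in $\BQ(q,p)$.

\begin{theorem}\label{thm:1}
Every current $W_\be$ is annihilated by $Q_1,...,Q_{N-1}$.
\end{theorem}

\noindent We single out $nN+1$ of these currents, namely:
\begin{equation}\label{eqn:gens}
W^{(0)}\quad\text{and}\quad W_{ij}^{(k)},\qquad 1\leq i,j\leq n,\quad 1\leq k\leq r_i
\end{equation}
Let $\CW_\br\subset V$ be the algebra they generate. This is the smallest $h$--adically closed vertex subalgebra which contains \eqref{eqn:gens}, and which contains $v\in V$ whenever it contains $hv$. The following is our main result.

\begin{theorem}\label{thm:2}
For every partition $\br$, we have:
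$$
\CW_\br=\bigcap_{a=1}^{N-1}\Ker Q_a\qquad\text{and}\qquad \CW_\br/h\CW_\br\cong W^\kappa(\fgl_N,f)
$$
Thus $\CW_\br$ is a flat deformation of $W^\kappa(\fgl_N,f)$. In particular, it has a topological PBW basis of ordered monomials in $\sum_{i,j}\min(r_i,r_j)$ fields and their derivatives.
\end{theorem}

\noindent Theorem \ref{thm:2} goes beyond the deformation theorem of \cite{N1} in two ways: the nilpotent is arbitrary, and the deformation is shown to be flat. In \cite{N1}, it is checked that certain Miura currents satisfy the defining relations and have the correct leading terms, but the size of the algebra that they generate is not determined. \\

\noindent Deformed $W$--algebras were previously available for the principal nilpotent (\cite{AKOS,FF,FR,S}, and see \cite{As} for a formal setting close to ours), for the subregular nilpotent (\cite{H,FJM,BBF}), for rectangular nilpotents (\cite{N1}), and for $f=0$, where one has the quantum affine algebra and its bosonization \cite{AOS}. The recent paper \cite{BBF} lists other nilpotents as a direction for future work, and we know of no earlier construction for general $\br$. \\

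\noindent Our construction uses free fields rather than $R$--matrices. We do not prove that for rectangular $\br$ and $n>1$ the modes of $\CW_\br$ generate $\CP_n^r$, and we do not extend the results of \cite{N1} on quantum toroidal algebras and parabolic sheaves. Also, although the currents and Theorem \ref{thm:1} make sense for generic numerical $q$ and $p$, Theorem \ref{thm:2} is a statement about formal power series in $h$. \\

\noindent Several of our tools are adapted from elsewhere. The screening currents are a chiral version of Feigin's homomorphism from $U_q(\mathfrak n)$ to the quantum torus of a word (see \cite{Be}), in the spirit of \cite{AOS,BBF}. The currents are of the kind known as $qq$--characters (see \cite{FJM}), and their coefficients are modeled on the tableau formula for Macdonald polynomials (\cite{M}). The word is chosen to match the iterated hook-type reductions of \cite{CFLN}, and Section \ref{sec:ds} follows the strategy of \cite{G}. \\

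\noindent We prove Theorem \ref{thm:1} in Section \ref{sec:w}. In Section \ref{sec:classical}, we show that the currents become discrete Wronskians at $t=0$, and deduce that they generate the kernel of the screening operators. In Section \ref{sec:ds}, we identify this kernel modulo $h$.

\section{Deformed $W$--algebras}\label{sec:w}

\subsection{} Let $N_j=r_1+...+r_j$. We call $1,...,N$ \textbf{boxes}, and say that the boxes $N_{j-1}<a\leq N_j$ form the $j$--th row. For such a box, write $\pos(a)=a-N_{j-1}$, and call $a$ \textbf{initial} if $\pos(a)=1$. Let $\chi_a=0$ if $a+1$ is initial and $\chi_a=1$ otherwise. We take $f=\sum_{a<N}\chi_aE_{a+1,a}$. Consider the word $L=L_1...L_n$, where:
$$
L_j=\big(m^+,...,2^+,1^+,\ 0,\ 1^-,2^-,...,m^-,\ m+1,m+2,...,N_j-1\big),\qquad m=N_{j-1}
$$
The entries of $L$ are called \textbf{letters}. They are ordered from left to right, and entries of different $L_j$ are different letters. The \textbf{color} $|\tau|\in\{0,...,N-1\}$ of a letter $\tau$ is the integer written in it. The letter $0$ of $L_j$ is denoted by $0_j$, and the letters $m+1,...,N_j-1$ of $L_j$ are called \textbf{plain}. Define:
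$$
C_{\sigma\tau}(q,p)=\frac{q-q^{-1}}{p-p^{-1}}\cdot
\begin{cases}
qp^{-1}+q^{-1}p&\text{if }\sigma=\tau\\
(q+q^{-1})p^{\pm 1}&\text{if }|\sigma|=|\tau|,\ \sigma\neq\tau\\
-p^{\pm 1}&\text{if }|\sigma|-|\tau|\in\{1,-1\}\\
0&\text{otherwise}
\end{cases}
$$
where the exponent is $+1$ if $\sigma>\tau$ and $-1$ if $\sigma<\tau$.

\subsection{} Take symbols $\alpha_0,...,\alpha_{N-1}$, and symbols $\zeta_{aj},J_{aj}$ for $1\leq j\leq n$ and $1\leq a\leq N_{j-1}$. Set $\zeta_{0j}=\zeta_{N_{j-1}+1,j}=0$. To a letter $\tau$ of color $a$ in $L_j$ we assign:
$$
\ph_\tau=\begin{cases}
\alpha_a+\zeta_{a+1,j}-\zeta_{aj}&\text{if }\tau=a^+\text{ or }\tau=0_j\\
\alpha_a+\zeta_{a+1,j}-\zeta_{aj}-hJ_{aj}&\text{if }\tau=a^-\\
\alpha_a&\text{if }\tau\text{ is plain}
\end{cases}
$$
The $\ph_\tau$ of the first and third kinds form a basis of the lattice spanned by the $\alpha$'s and $\zeta$'s. Indeed, those of the first kind in $L_j$ add up to $\alpha_0+...+\alpha_{N_{j-1}}$, so one can solve for the $\alpha$'s and then for the $\zeta$'s. We may therefore prescribe contractions by:
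\begin{equation}\label{eqn:contraction}
\langle\ph_\sigma(z),\ph_\tau(w)\rangle=C_{\sigma\tau}(\bq,\bp)\log s(z-w),\qquad s(z)=e^{z/2}-e^{-z/2}
\end{equation}
where $\bq=e^{th\partial_z/2}$ and $\bp=e^{h\partial_z/2}$. Subtracting two rows of $C$, we find:
$$
\langle J_{aj}(z),\ph_\tau(w)\rangle=\theta\,\frac{\bq-\bq^{-1}}h\log s(z-w)
$$
Here $\theta=1$ if $\tau\in L_j$ has color $a-1$, $\theta=-\bq^{\pm1}$ if $\tau=a^\pm\in L_j$, and $\theta=0$ otherwise. Hence distinct $J$'s have zero contraction, while that of $J_{aj}$ with itself is $-h^{-2}(\bq-\bq^{-1})^2\log s$. So all contractions are regular in $h$ and divisible by $t$. At $h=0$, the only non-zero ones are:
\begin{equation}\label{eqn:table}
\langle\alpha_a,\alpha_b\rangle=tc_{ab}\log s,\qquad\langle J_{aj},\zeta_{aj}\rangle=t\,\partial\log s,\qquad\langle J_{aj},J_{aj}\rangle=-t^2\partial^2\log s
\end{equation}
where $(c_{ab})_{0\leq a,b<N}$ is the Cartan matrix of type $A_N$.

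\subsection{} Consider the commutative differential ring:
$$
A=\BQ\big[e^{\pm\zeta_{aj}},\ \partial^{k+1}\zeta_{aj},\ \partial^{k+1}\alpha_a,\ \partial^kJ_{aj}\big]_{k\geq0}
$$
and let $V=(A\otimes\BC)[[h]]$. We regard the commutative product as the normally ordered product. We write $P(z)=e^{z\partial}P$, and define vertex operators by Wick's formula:
$$
Y(e^P,z)e^{P'}=\exp\langle P(z),P'(0)\rangle\cdot e^{P(z)+P'}
$$
The contractions are symmetric because $C_{\sigma\tau}(q,p)=C_{\tau\sigma}(q^{-1},p^{-1})$, and by \eqref{eqn:table} no fractional powers of $z$ occur if one of the two arguments lies in $V$. Thus $V/h^MV$ is a vertex algebra for every $M$ (this is the bicharacter construction of \cite{Bo}), and each $Ve^{\alpha_a}$ is a module.

\begin{definition}
Let $x_\tau=\pm1$ if $\tau=a^\pm$, let $x_\tau=s(h)=p-p^{-1}$ if $\tau$ is plain, and let $x_{0_j}=1$. For $1\leq a<N$, the \textbf{screening operator} of color $a$ is:
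$$
Q_a=\frac1h\sum_{|\tau|=a}x_\tau\Res_{z=0}Y(e^{\ph_\tau},z):V\longrightarrow Ve^{\alpha_a}
$$
\end{definition}

\noindent Since $Q_a$ is a zero mode, it is a derivation, and its kernel is a vertex subalgebra. We will need one more boson. Let $\delta=\sum_{a=0}^{N-1}(N-a)\alpha_a$.

\begin{proposition}\label{prop:delta}
There is a linear combination $\delta_h$ of the $\ph_\tau$, with coefficients in $\BQ(\bq,\bp)$, whose contraction with $\ph_\tau$ vanishes for all $|\tau|>0$, and such that:
$$
\delta_h=\delta+\sum_{k\geq1}h^k\big(\text{a }\BQ[t]\text{--linear combination of the }\partial^k\alpha_a,\ \partial^k\zeta_{aj},\ \partial^{k-1}J_{aj}\big)
$$
\end{proposition}

\begin{proof} Put $x=h\partial$, and write the matrix $C/t$ in the basis $\alpha_a$, $\zeta_{aj}$, $hJ_{aj}/x$. Its entries lie in $\BQ[t][[x]]$, and by \eqref{eqn:table} its determinant at $x=0$ is $\pm(N+1)$. So it is invertible over $\BQ[t][[x]]$. Define $\delta_h$ by asking that its pairing with $\ph_\tau$ be $(N+1)\frac{q-q^{-1}}{p-p^{-1}}$ if $|\tau|=0$, and zero otherwise. This linear system is defined over $\BQ(q,p)$, and its solution at $x=0$ is $\delta$.
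\end{proof}

\subsection{} An \textbf{event} is a pair $e=(m,\tau)$ of a time $m\in\BZ$ and a letter $\tau$. Its color is $|\tau|$, and events are ordered lexicographically. A \textbf{pattern} is an array of events:
$$
\Gamma=\big(e_{ai}=(m_{ai},\tau_{ai})\big)_{0\leq a<N,\ 1\leq i\leq N-a}
$$
such that $e_{ai}$ has color $a$, and $e_{a-1,i}<e_{ai}<e_{a-1,i+1}$ for all $a\geq1$. Its top row is $(e_{01}<...<e_{0N})$. There are finitely many patterns with a given top row. We place the entry $e_{ai}$ at the point:
\begin{equation}\label{eqn:point}
z_{ai}=\Big(m_{ai}-\big(i+\tfrac a2\big)t\Big)h
\end{equation}
For integers $k,d\geq0$, let:
$$
[k;d]=\prod_{l=1}^k\frac{s(lh-(d+1)th)}{s(lh-dth)}=\prod_{l=1}^k\frac{p^lq^{-d-1}-p^{-l}q^{d+1}}{p^lq^{-d}-p^{-l}q^d}
$$
Consider two entries $e=e_{ai}>e'=e_{a'i'}$ with $|a-a'|\leq1$. The interlacing conditions imply that $d=i-i'+\frac{a-a'}2$ is positive. Let $k$ be the number of events strictly between $e'$ and $e$ which have the same letter as $e$; using the letter of $e'$ gives the same number. Let $k'=k+1$ if $e$ and $e'$ have the same letter, and $k'=k$ otherwise. Set:
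$$
w(e,e')=w(e',e)=\begin{cases}[k;d-\frac12]&\text{if }|a-a'|=1\\ [k;d-1]^{-1}[k';d]^{-1}&\text{if }a=a'\end{cases}
$$
and $w(e,e')=1$ if $|a-a'|>1$. Let $w(\Gamma)$ be the product of $w(e,e')$ over all unordered pairs of distinct entries of $\Gamma$.

\begin{definition}\label{def:currents}
For any set $\be$ of $N$ events of color $0$, define:
$$
W_\be=\sum_{\Gamma\text{ with top row }\be}w(\Gamma)M_\Gamma\ \in V,\qquad M_\Gamma=e^{-\delta_h}\prod_{a,i}x_{\tau_{ai}}e^{\ph_{\tau_{ai}}(z_{ai})}
$$
Let $\be_0=\{(m,0_i)\,|\,1\leq i\leq n,\ 0\leq m<r_i\}$. Then $W^{(0)}=W_{\be_0}$, and $W_{ij}^{(k)}$ is the current of the set obtained from $\be_0$ by replacing $(r_i-k,0_i)$ with $(r_j,0_j)$.
\end{definition}

\begin{remark}
In the coordinate $e^z$, formula \eqref{eqn:contraction} describes bosons with commutators:
$$
[\ph_{\sigma,m},\ph_{\tau,-m}]=-\frac1mC_{\sigma\tau}(q^{-m},p^{-m})
$$
and \eqref{eqn:point} rescales $e^z$ by a monomial in $q$ and $p$. So the $W_\be$ are $q$--deformed currents in the usual sense. If $n=1$, then $L=(0,1,...,N-1)$, and after a shift of arguments the $e^{\ph_\tau}$ with $|\tau|>0$ are one of the two families of screening currents of \cite{AKOS,FF,FR}. If $\br=(1,1)$, then $L=(0,1^+,0,1^-)$, and $W_{11}^{(1)},W_{12}^{(1)},W_{21}^{(1)},W_{22}^{(1)}$ have $1,2,2,3$ terms respectively.
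\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:1}] Fix $a\geq1$, a letter $\tau$ of color $a$, and a pattern $\Gamma$. Let $I_i$ be the set of events which can be put in the place of $e_{ai}$ so that the array remains a pattern. This set only depends on the rows $a\pm1$. For $g=(m,\sigma)\in I_i$, write $z_g=(m-(i+\frac a2)t)h$.

\begin{claim}\label{claim:rho}
The exponential of the contraction of $\ph_\tau(z)$ with the exponent of $M_\Gamma$ is:
\begin{equation}\label{eqn:rho}
\rho_\tau^\Gamma(z)=\prod_{i=1}^{N-a}\ \prod_{\substack{g\in I_i\setminus\{e_{ai}\}\\ g\text{ has letter }\tau}}\frac{s(z-z_g\pm th)}{s(z-z_g)}
\end{equation}
where the sign is $+$ if $g>e_{ai}$ and $-$ if $g<e_{ai}$. If $e=e_{ai}$ has letter $\tau$, then:
\begin{equation}\label{eqn:value}
\rho^\Gamma_\tau(z_e)=\prod_{e'\in\Gamma,\ e'\neq e}w(e,e')
\end{equation}
\end{claim}

\noindent Let us first finish the proof of the Theorem, assuming the Claim. As $t$ is irrational, the poles $z_g$ of \eqref{eqn:rho} are distinct. They are all multiples of $h$, so the residue at $z=0$ of the $h$--adic expansion is the sum of the residues at these poles. Thus $hQ_aW_\be$ is the sum, over all $\Gamma$, $i$ and $g\in I_i\setminus\{e_{ai}\}$, of the terms:
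\begin{equation}\label{eqn:term}
w(\Gamma)\cdot\Res_{z=z_g}\rho_\tau^\Gamma(z)\cdot x_\tau e^{\ph_\tau(z_g)}M_\Gamma
\end{equation}
where $\tau$ is the letter of $g$. Let $e=e_{ai}$ have letter $\sigma$, and let $\Gamma'$ be obtained from $\Gamma$ by replacing $e$ with $g$. We will show that the terms of $(\Gamma,i,g)$ and $(\Gamma',i,e)$ cancel. They involve the same vertex operator, so it suffices to compare scalars.

Assume that $e<g$, and let $k$ be the number of events with letter $\tau$ (equivalently $\sigma$) strictly between $e$ and $g$. The products \eqref{eqn:rho} for $\Gamma$ and $\Gamma'$ differ only in the factors indexed by events from $e$ to $g$. Since $s$ is odd, we obtain:
$$
\Res_{z=z_g}\rho^\Gamma_\tau=s(th)\,\Theta\,\rho_\tau^{\Gamma'}(z_g),\qquad\Res_{z=z_e}\rho_\sigma^{\Gamma'}=-s(th)\,\Theta\,\rho_\sigma^\Gamma(z_e)
$$
with the same factor:
$$
\Theta=\prod_{l=1}^k\frac{s(lh+th)}{s(lh-th)}\cdot\left(\frac{s((k+1)h)}{s((k+1)h-th)}\right)^{\delta_{\sigma\tau}}
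$$
By \eqref{eqn:value}, we have $w(\Gamma)=w_0\rho_\sigma^\Gamma(z_e)$ and $w(\Gamma')=w_0\rho_\tau^{\Gamma'}(z_g)$, where $w_0$ is the product over the pairs which do not involve the place $(a,i)$. So the two scalars in \eqref{eqn:term} are opposite, as required.

\begin{proof}[Proof of Claim \ref{claim:rho}] For any event $e$, consider the geometric series:
$$
H(e)=\sum_{m:\,(m,\tau)>e}p^{-2m},\qquad H'(e)=\sum_{m:\,(m,\tau)\geq e}p^{-2m}
$$
as rational functions of $p$. If $e=(m,\sigma)$, the definition of $C$ says that:
$$
\frac{C_{\tau\sigma}p^{-2m}}{q-q^{-1}}=\begin{cases}qH(e)+q^{-1}H'(e)&\text{if }|\sigma|=a\\-H(e)&\text{if }|\sigma|=a\pm1\end{cases}
$$
The shift by $-z_{ai}$ is the operator $\bp^{-2m_{ai}}\bq^{2i+a}$, and $\delta_h$ does not contribute. So the contraction is obtained by applying to $\log s(z)$ the operator with symbol:
\begin{equation}\label{eqn:brackets}
\sum_{b=0}^{N-a}(q^2-1)q^{2b+a}\Big[H(e_{ab})+H'(e_{a,b+1})-H(e_{a-1,b+1})-H(e_{a+1,b})\Big]
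\end{equation}
where terms involving non-existent entries are omitted. Both $e_{a-1,b+1}$ and $e_{a+1,b}$ lie between $e_{ab}$ and $e_{a,b+1}$. Hence an event $g$ with letter $\tau$ appears in the $b$--th bracket with coefficient $+1$ if $g\in I_b$ and $g>e_{ab}$, with coefficient $-1$ if $g\in I_{b+1}$ and $g<e_{a,b+1}$, and with coefficient $0$ otherwise. This proves \eqref{eqn:rho}.

Now let $e=e_{ai}$ have letter $\tau$. Every bracket has as many plus signs as minus signs. So we may subtract $H'(e)$ from each series in the brackets with $b<i$, and $H(e)$ from each series in the brackets with $b\geq i$. Then $e$ drops out, and every other entry $e'$ contributes finite sums over events between $e'$ and $e$. An event $(m_{ai}-l,\tau)$ with coefficient $+1$ in the $b$--th bracket contributes to $\rho^\Gamma_\tau(z_e)$ the factor:
$$
\frac{s(lh+(b+1-i)th)}{s(lh+(b-i)th)}
$$
Suppose that $e'<e$, and let $d,k,k'$ be as in the definition of $w(e,e')$. If $e'$ has color $a\pm1$, it contributes $l=1,...,k$ with coefficient $-1$ to the bracket $b=i-d-\frac12$. This gives $[k;d-\frac12]$. If $e'$ has color $a$, it contributes $l=1,...,k$ to the bracket $b=i-d$ and $l=1,...,k'$ to the bracket $b=i-d-1$, all with coefficient $+1$. This gives $[k;d-1]^{-1}[k';d]^{-1}$. If $e'>e$, the integers $l$ are negative, and the same products result because $s$ is odd. This proves \eqref{eqn:value}.
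\end{proof}
\end{proof}

\section{The classical limit}\label{sec:classical}

\subsection{} All the definitions of Section \ref{sec:w} make sense if $s(z)$ is replaced by $z$, including in $x_\tau$ and $[k;d]$. We call this the additive version. Over $\BC[[h]]$, it differs from the original one by a change of normal ordering.

\begin{proposition}\label{prop:additive}
There is an isomorphism from $V$ to its additive version which matches the operators $Q_a$ and the currents $W_\be$, up to units of $\BC[[h]]$.
\end{proposition}

\begin{proof} Let $\ell(z)=\log(s(z)/z)$. Let $(P,P')$ be the contraction computed with $\ell$ in place of $\log s$, evaluated at $z=w=0$. By Wick's formula, the map:
$$
e^P\mapsto\exp\big(-\tfrac12(P,P)\big)e^P
$$
is an isomorphism onto the additive version, both on $V$ and on the modules $Ve^{\alpha_a}$. It multiplies all the $e^{\ph_\tau}$ by the same unit, because $C_{\tau\tau}$ does not depend on $\tau$. Up to a unit which only depends on the top row, it multiplies $M_\Gamma$ by the product of $\exp(-(\ph_\tau(z_e),\ph_{\tau'}(z_{e'})))$ over pairs of entries $e>e'$, with letters $\tau,\tau'$. This pairing is the value at $0$ of $\ell$ under the operator with symbol:
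$$
-\frac{q-q^{-1}}{p-p^{-1}}q^{-2d}p^{2k+1}\qquad\text{or}\qquad\frac{q-q^{-1}}{p-p^{-1}}q^{-2d}\big(qp^{2k+1}+q^{-1}p^{2k'+1}\big)
$$
for adjacent or equal colors, respectively. We have $p^{2k+1}=p+(p-p^{-1})\sum_{l=1}^kp^{2l}$. Hence the pairing equals the logarithm of the ratio between $w(e,e')$ and its additive version, plus a term which only depends on the places of $e$ and $e'$ in the array. So $w(\Gamma)$ turns into its additive version, up to a unit independent of $\Gamma$. Finally, we correct the scalars $x_\tau$ by the character of the lattice which equals $h/s(h)$ on the plain $\ph_\tau$, and $1$ on the other basis vectors.
\end{proof}

\subsection{} From now on we use the additive version. It is graded by \textbf{weight}, where $\partial$ and $J_{aj}$ have weight $1$, $h$ has weight $-1$, and $e^{\ph_\tau}$ has weight $1$ if $\tau$ is plain and $0$ otherwise. Then $x_\tau e^{\ph_\tau}$ has weight $0$, and $Q_a$ preserves weights. Set:
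$$
\gamma_{aj}=e^{\zeta_{aj}},\qquad\beta_{aj}=J_{aj}e^{-\zeta_{aj}},\qquad D_a=e^{\alpha_0+...+\alpha_{a-1}}
$$
These have weights $1-\pos(a)$, $\pos(a)$ and $\pos(a)-1$, respectively. We extend the notation by $\gamma_{N_{j-1}+1,j}=1$, by $\gamma_{aj}=0$ for $a>N_{j-1}+1$, and by $\beta_{aj}=0$ for $a>N_{j-1}$. Define a lower triangular $N\times N$ matrix $X$ by:
$$
X_{aa}=\partial\log D_a,\qquad X_{ba}=\sum_j\gamma_{bj}\beta_{aj}+\chi_a\delta_{b,a+1}\quad\text{for }b>a
$$
Modulo $h$, formulas \eqref{eqn:table} show that the fields $\beta_{aj},\gamma_{aj}$ form a $\beta\gamma$--system which commutes with the $\partial\alpha_b$, normalized by $\beta_{aj}(z)\gamma_{aj}(w)\sim t/(z-w)$. Moreover:
\begin{equation}\label{eqn:q0}
Q_a\equiv\Res_{z=0}Y(X_{a+1,a}e^{\alpha_a},z)\quad\text{mod }h
\end{equation}
Let $K\subset V/hV$ be the joint kernel of the operators \eqref{eqn:q0}, and let $K_d$ be its component of weight $d$.

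\subsection{} Everything above is defined over the local ring $\CO=\BQ[t]_{(t)}\subset\BC$, so we may set $t=0$. All contractions then vanish, and the $(-1)$--st product becomes the commutative product. At $t=h=0$, the operator $Q_a/t$ becomes a derivation $\bQ_a:A\to Ae^{\alpha_a}$ which commutes with $\partial$. The ring $A$ consists of differential polynomials in $\beta_{aj},\gamma_{aj}^{\pm1},X_{aa}$, and the non-zero values of $e^{-\alpha_a}\bQ_a$ on these generators are:
$$
\gamma_{aj}\mapsto\gamma_{a+1,j},\quad\beta_{a+1,j}\mapsto-\beta_{aj},\quad X_{aa}\mapsto X_{a+1,a},\quad X_{a+1,a+1}\mapsto-X_{a+1,a}
$$
(the second formula applies when $a<N_{j-1}$). Consider the column vectors $\Phi_j=(\gamma_{aj})_{1\leq a\leq N}$, the connection $\nabla=\partial+X$, and the matrix $\xi_a=e^{\alpha_a}E_{a,a+1}$. Comparing entries, we find:
$$
\bQ_a\Phi_j=\xi_a\Phi_j,\qquad\bQ_aX=[\xi_a,X]-\partial\xi_a
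$$
Call $v\in A^N$ \textbf{covariant} if $\bQ_av=\xi_av$ for all $a$. Thus $\Phi_j$ is covariant, and $\nabla$ preserves covariance. For $0\leq k<r_i$, define the Wronskian $\omega_{ij}^k\in A$ as follows. Take the $N$ columns $\nabla^l\Phi_{i'}$ with $0\leq l<r_{i'}$, replace $\nabla^k\Phi_i$ by $\nabla^{r_j}\Phi_j$, and take the determinant.

\begin{proposition}\label{prop:invariants}
The ring $R=\bigcap_a\Ker\bQ_a\subset A$ is generated, as a differential ring, by the elements $\omega_{ij}^k$ with $0\leq k<\min(r_i,r_j)$. The weight of $\omega_{ij}^k$ is $r_j-k$.
\end{proposition}

\begin{proof} Define $v_{j0}=\Phi_j$, and for $0\leq k<r_j$:
$$
v_{j,k+1}=\nabla v_{jk}-\sum_{i>j}F_{ij}^k\Phi_i,\qquad F_{ij}^k=\sum_a\beta_{ai}(v_{jk})_a
$$
Suppose that $v_{jk}$ has entry $1$ in row $b=N_{j-1}+k+1$ and zeros below. For $c>b$, the $c$--th entry of $\nabla v_{jk}$ is then $\sum_{i>j}\gamma_{ci}F^k_{ij}+\chi_b\delta_{c,b+1}$. By induction, the vectors $v_{jk}$ with $k<r_j$ are the columns of an upper unitriangular matrix $\Omega$, while $v_{j,r_j}$ vanishes below row $N_j$. So we may write:
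$$
v_{j,r_j}=\sum_{i\leq j}\sum_{k<r_i}G_{ij}^kv_{ik}
$$
If $v_{jk}$ is covariant, then $\bQ_aF_{ij}^k=0$ for all $i>j$, because $v_{jk}$ vanishes below row $N_{i-1}$. By induction, all the $v_{jk}$ are covariant. Hence $\bQ_a\Omega=\xi_a\Omega$, and all $F^k_{ij}$ and $G^k_{ij}$ lie in $R$. Their weights are $k+1$ and $r_j-k$ respectively, which are positive.

Let $R'\subset R$ be the differential ring generated by the $F$'s and $G$'s. We have $\partial\Omega+X\Omega=\Omega Z$ for a matrix $Z$ with entries in $R'$, that is:
$$
X+(\partial\Omega)\Omega^{-1}=\Omega Z\Omega^{-1}
$$
The two summands on the left are lower triangular and strictly upper triangular. Therefore $R'[\Omega_{ab}]$ is closed under $\partial$, and contains the entries of $X$. It contains the $\gamma_{aj}$, which are entries of $\Omega$. It also contains the $\beta_{aj}$, by downward induction on $j$, as one sees from row $N_{j-1}+1$ of $X$. Hence $A=R'[\Omega_{ab}][\gamma_{aj}^{-1}]$.

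The derivations $e^{-\alpha_a}\bQ_a$ are $R'$--linear, and send $\Omega$ to $E_{a,a+1}\Omega$. Suitable $A$--linear combinations of their iterated commutators thus act as the partial derivatives $\partial/\partial\Omega_{ab}$, for $a<b$. It follows that these entries of $\Omega$ are algebraically independent over $R'$, and that $R=R'$.

Finally, let $R_+\subset R$ be the ideal of elements of positive weight. The $R$--span of the columns of $\Omega$ is preserved by $\nabla$. Modulo coefficients in $R_+^2+\partial R_+$, induction on $k\leq r_j$ gives:
$$
\nabla^k\Phi_j\equiv v_{jk}+\sum_{i>j}\sum_{l<k}F_{ij}^l\,v_{i,k-1-l}
$$
where we use the fact that $r_i\geq r_j$ for $i>j$. As $\det\Omega=1$, we conclude that $\omega^k_{ij}\in R$, and that:
$$
\omega_{ij}^k\equiv\begin{cases}G_{ij}^k&\text{if }i\leq j\\F_{ij}^{r_j-1-k}&\text{if }i>j\text{ and }k<r_j\end{cases}\qquad\text{mod }R_+^2+\partial R_+
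$$
By induction on the weight, these Wronskians generate $R$.
\end{proof}

\noindent A finite-dimensional subspace of $K_d$ which is defined over $\BQ(t)$ specializes, at $t=0$, to a subspace of $R_d$ of the same dimension. Therefore:
\begin{equation}\label{eqn:upper}
\dim K_d\leq\dim R_d<\infty
\end{equation}

\subsection{} Let $\nu=\sum_a(\pos(a)-1)$, which is the weight of $e^\delta=D_1...D_N$. Each $h^{-\nu}W_\be$ has weight $0$, so it is a Laurent series $\sum_dh^dv_d$ with $v_d\in A\otimes\CO$ of weight $d$. The first non-zero $v_d$ of such a series will be called its \textbf{initial term}.

\begin{proposition}\label{prop:wronskian}
At $t=0$, each $\omega_{ij}^k$ with $k<\min(r_i,r_j)$ has the following property: some integer linear combination of the currents \eqref{eqn:gens}, multiplied by $h^{-\nu}$, equals $h^{r_j-k}\omega_{ij}^k$ plus higher powers of $h$.
\end{proposition}

\begin{proof} At $t=0$, we have $w(\Gamma)=1$ and $z_{ai}=m_{ai}h$. For an event $g=(m,\tau)$, write $y(g)=x_\tau e^{\ph_\tau(mh)}$. For an event $e$ of color $0$ and non-negative time, set:
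$$
\Psi(e)=y(e)\prod_{g<e}\big(1+y(g)E_{|g|+1,|g|}\big)\cdot(1,0,...,0)^T
$$
The product runs, in increasing order, over the events $g$ of non-negative time and of color $|g|>0$. The $b$--th entry of $\Psi(e)/y(e)$ is the sum of $y(g_1)...y(g_{b-1})$ over all chains $e>g_1>...>g_{b-1}$ of such events with $|g_a|=a$. For $\be=\{e_1<...<e_N\}$, we claim that:
\begin{equation}\label{eqn:det}
W_\be=e^{-\delta_h}\det\big(\Psi(e_1),...,\Psi(e_N)\big)
\end{equation}
To see this, divide the $i$--th column by $y(e_i)$, so that the first row consists of $1$'s, and subtract from every column the previous one. The result is a sum, over events $g_i$ of color $1$ with $e_i<g_i<e_{i+1}$, of determinants of the same shape and of size $N-1$. Iterating this step produces the sum over patterns, which proves \eqref{eqn:det}.

Let $D=\text{diag}(D_1,...,D_N)$, and consider the factors in the product above which come from $L_j$ at time $0$. For the letters $a^\pm$, write $y_a=e^{\ph_{a^+}}=\gamma_{a+1,j}D_{a+1}/\gamma_{aj}D_a$. The letter $a^+$ has $y=y_a$, and $a^-$ has $y=-y_a+hJ_{aj}y_a+O(h^2)$. So the factors of $m^+,...,1^+,1^-,...,m^-$ cancel modulo $h$, and their product is:
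$$
1+h\sum_{a<b\leq m+1}J_{aj}\,y_a...y_{b-1}E_{ba}+O(h^2)=1+h\sum_{a<b}\gamma_{bj}\beta_{aj}\frac{D_b}{D_a}E_{ba}+O(h^2)
$$
A plain letter of color $a$ has $y=hD_{a+1}/D_a$. Hence the product $U$ of all the factors at time $0$ satisfies:
$$
Ue^{h\partial}=1+hD\nabla D^{-1}+O(h^2)
$$
In the same way, $\Psi(0,0_j)=D\Phi_j+O(h)$. Since $\Psi(m,0_j)=(Ue^{h\partial})^m\Psi(0,0_j)$, the $l$--th finite difference of the sequence $m\mapsto\Psi(m,0_j)$ at $m=0$ equals:
$$
h^lD\nabla^l\Phi_j+O(h^{l+1})
$$
Replace each column in the definition of $\omega^k_{ij}$ by the corresponding finite difference, and multiply the determinant by $e^{-\delta_h}$. As $\det D=e^\delta$, the result is $h^{\nu+r_j-k}\omega_{ij}^k$ plus higher powers of $h$. On the other hand, all these columns are integer combinations of the $\Psi(e)$ with $e\in\be_0\cup\{(r_j,0_j)\}$. By \eqref{eqn:det}, the result is an integer combination of the currents \eqref{eqn:gens}.
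\end{proof}

\begin{proposition}\label{prop:flat}
We have $\CW_\br=\bigcap_a\Ker Q_a$ and $\CW_\br/h\CW_\br=K$.
\end{proposition}

\begin{proof} By Theorem \ref{thm:1}, we have $\CW_\br\subset\bigcap_a\Ker Q_a$, and the reduction of the latter modulo $h$ lies in $K$. Both spaces are closed and stable under division by $h$ inside $V$. So it suffices to show that every element of $K$ lifts to $\CW_\br$.

Start from the currents \eqref{eqn:gens} multiplied by $h^{-\nu}$, and repeatedly apply $h\partial$, the $(-1)$--st product, and rational linear combinations. This produces elements of $\CW_\br[h^{-1}]$ of weight $0$ which are defined over $\CO$. Fix $d$. By Propositions \ref{prop:invariants} and \ref{prop:wronskian}, we can find $M=\dim R_{\leq d}$ such elements whose specializations at $t=0$ have initial terms which form a basis of $R_{\leq d}$.

Truncate these $M$ series after the term $h^d$. The truncations are linearly independent at $t=0$, hence over $\BQ(t)$, hence over $\BC$. So the initial terms of the $\BC$--linear combinations of our series span a space of dimension $M$, in weights $\leq d$. Each of these initial terms is the reduction modulo $h$ of an element of $\CW_\br$, and so lies in $K$. By \eqref{eqn:upper}, they span all of $K_{\leq d}$.
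\end{proof}

\section{Drinfeld--Sokolov reduction}\label{sec:ds}

\subsection{} It remains to identify $K$. Let $\chi=\e\cdot\text{Tr}(f\,\cdot)$ for a constant $\e\neq0$. Let $\fu\subset\fsl_N$ be a subalgebra of nilpotent matrices which is spanned by matrix units, such that $\chi([\fu,\fu])=0$. For a vertex algebra $B$ containing currents of $\fu$, we write $H(\fu,B)$ for the degree zero BRST cohomology with respect to the currents $x-\chi(x)$, $x\in\fu$. The ghost dual to a basis vector $x$ is denoted by $\psi^x$. We give the current $E_{ab}$ the weight $1+\pos(a)-\pos(b)$, which makes all the complexes graded.

Let $V^\kappa$ be the affine vertex algebra of $\fsl_N$. The function $\pos$ defines an even good grading for $f$, so by definition:
$$
W^\kappa(\fsl_N,f)=H(\fm',V^\kappa),\qquad\fm'=\text{span}\{E_{ab}\,|\,\pos(a)<\pos(b)\}
$$
Up to graded isomorphism, this does not depend on $\e$. We will use two known facts.

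\begin{enumerate}
\item $W^\kappa(\fgl_N,f)$ is freely generated by fields indexed by a homogeneous basis of the centralizer of $f$ (\cite[Theorem 4.1]{KW}). For our grading, their weights are $r_j-k$, where $1\leq i,j\leq n$ and $0\leq k<\min(r_i,r_j)$.
\item $W^\kappa(\fsl_N,f)$ is simple for generic $\kappa$ (\cite[Section 3]{CL}). Simplicity is the non-vanishing of Gram determinants which lie in $\BQ(\kappa)$, so it holds for all transcendental $\kappa$.
\end{enumerate}

\noindent Our free fields are adapted not to $\fm'$, but to the subalgebra:
$$
\fm=\text{span}\{E_{ab}\,|\,a<b,\ b\text{ not initial}\}
$$
We pass from one to the other by root exchange, a technique from the theory of Whittaker models (see \cite{GGS}). Related comparisons of BRST complexes appear in \cite{AKM,GJ}.

\begin{proposition}\label{prop:exchange}
There is a graded isomorphism $H(\fm',V^\kappa)\cong H(\fm,V^\kappa)$ of vertex algebras.
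\end{proposition}

\begin{proof} We will repeatedly apply the following statement.

\begin{claim}\label{claim:exchange}
Let $\fu=\fu_0\oplus\fx\oplus\fy$ be a subalgebra of nilpotent matrices, with each summand spanned by matrix units. Assume that $\fx$ and $\fy$ are abelian, that $[\fu,\fu]\subset\fu_0$, that $\chi$ vanishes on $\fx$, $\fy$ and $[\fu,\fu_0]$, and that $\chi([\cdot,\cdot])$ pairs $\fx$ with $\fy$ perfectly. Then $H(\fu_0\oplus\fx,V^\kappa)\cong H(\fu_0\oplus\fy,V^\kappa)$ as graded vertex algebras.
\end{claim}

\noindent For a box $b$, let $\fm_b$ be spanned by the $E_{ac}$ with $c$ not initial, such that either:
$$
c>b\ \text{ and }\ a<c\qquad\text{or}\qquad c\leq b,\ \ a<b\ \text{ and }\ \pos(a)<\pos(c)
$$
Then $\fm_1=\fm$. Since $r_1\leq...\leq r_n$, we have $\fm_N=\fm'$, and $\fm_b=\fm_{b-1}$ if $b>1$ is initial. Suppose that $b$ is not initial. For $r\geq\pos(b)$, let $\fu$ be spanned by:
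\begin{itemize}
\item $E_{ac}$, for $c>b$ not initial and $a<c$;
\item $E_{ac}$, for $a<b-1$, $c<b$ and $\pos(a)<\pos(c)$;
\item $E_{b-1,b}$;
\item $E_{ab}$, for $a<b-1$ and $\pos(a)\leq r$;
\item $E_{b-1,a}$, for $a<b-1$ and $\pos(a)\geq r$.
\end{itemize}
Let $\fx$ and $\fy$ be spanned by the matrix units with $\pos(a)=r$ in the fourth and fifth bullets respectively, and let $\fu_0$ be spanned by all the others. A non-zero product of two matrix units from the list is again in the list, and never lies in $\fx$ or $\fy$. The only such products on which $\chi$ is non-zero are $E_{b-1,a}E_{ab}$ with $\pos(a)=r$. So Claim \ref{claim:exchange} applies.

We have $\fu_0\oplus\fy=\fm_b$ for $r=\pos(b)$, and $\fu=\fm_{b-1}$ for large $r$. Moreover, $\fu_0\oplus\fx$ for a given $r$ equals $\fu_0\oplus\fy$ for $r+1$. Hence $H(\fm_b,V^\kappa)\cong H(\fm_{b-1},V^\kappa)$, and the Proposition follows.

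\begin{proof}[Proof of Claim \ref{claim:exchange}] Choose homogeneous bases with $\chi([x_i,y_j])=\delta_{ij}$, and adjoin a $\beta\gamma$--system with $\lambda_i(z)\mu_j(w)\sim-\delta_{ij}/(z-w)$. Then $x_i+\lambda_i$, $y_i+\mu_i$ and $u-\chi(u)$, for $u\in\fu_0$, are currents of $\fu$ at level zero. Their BRST differential is:
$$
d=d_\fx+\Res\sum_i\Big(\psi^{x_i}\lambda_i+\psi^{y_i}(\widehat y_i+\mu_i)\Big)
$$
Here $d_\fx$ is the differential for $\fu_0\oplus\fx$, and $\widehat y_i$ is $y_i$ plus the ghost bilinear which implements its adjoint action on $\fu_0\oplus\fx$. All anomalous terms are traces of nilpotent operators, and thus vanish. So the fields $\widehat y_i$ commute with each other and with the $\psi^{x_j}$, and $d_\fx\widehat y_i=\pm\psi^{x_i}$, with a sign independent of $i$.

The derivation $T=\Res\sum_i\widehat y_i\lambda_i$ preserves weights, and it is locally nilpotent because $\fy$ acts nilpotently on the generators. It sends $\mu_i$ to $-\widehat y_i$, and it annihilates $\lambda_i$, $\widehat y_i$, $\psi^{x_i}$ and $\psi^{y_i}$. Therefore:
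$$
e^{-T}\Big(d_\fx+\Res\sum_i\psi^{y_i}\mu_i\Big)e^T=d_\fx+\Res\sum_i\Big(\pm\psi^{x_i}\lambda_i+\psi^{y_i}(\widehat y_i+\mu_i)\Big)
$$
The right-hand side and $d$ both square to zero, which forces the sign to be $+$. Thus our complex is isomorphic to the tensor product of the complex for $\fu_0\oplus\fx$ with a Koszul complex, whose cohomology is $\BC$. The same argument applies with $\fx$ and $\fy$ switched.
\end{proof}
\end{proof}

\subsection{} We now recall the Wakimoto realization of Feigin and Frenkel (\cite{F}, see also \cite[Section 3]{ACL}). Let $\CD$ be the $\beta\gamma$--system on the group of upper unitriangular matrices $g$. Let $\pi$ be the Heisenberg algebra generated by $\partial\alpha_1,...,\partial\alpha_{N-1}$, with contractions \eqref{eqn:table}. There is a graded homomorphism:
\begin{equation}\label{eqn:wakimoto}
V^\kappa\longrightarrow\CD\otimes\pi
\end{equation}
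under which the strictly upper triangular currents go to the vector fields of multiplication of $g$ on one side, say on the right. Its image is annihilated by the operators $\Res Y(S_ae^{\alpha_a},z)$, where $S_a\in\CD$ is the vector field of left multiplication by $E_{a,a+1}$.

Give the coordinate $g_{ab}$ the degree $b-a$. Vector fields of negative degree lift to $\CD$ without anomalies, since these would be functions or $1$--forms of negative degree. For the same reason, we may present $\CD$ and these lifts in any system of homogeneous polynomial coordinates.

\begin{proposition}\label{prop:map}
There is a graded homomorphism $W^\kappa(\fgl_N,f)\to K$ of vertex algebras.
\end{proposition}

\begin{proof} Let $\fm''$ be the subalgebra spanned by the $E_{ab}$ with $a<b$ and $b$ initial. We may uniquely write $g=g''g'$, with $g''\in\exp\fm''$ and $g'\in\exp\fm$. Accordingly, $\CD=\CD''\otimes\CD'$, and the currents of $\fm$ lie in $\CD'$. The matrices $g$ and $g''$ have the same initial columns, whose entries $\gamma_{aj}=g_{a,N_{j-1}+1}$ are coordinates on $\exp\fm''$. We identify $\CD''$ with the $\beta\gamma$--system of Section \ref{sec:classical}, so that $\partial/\partial\gamma_{aj}$ lifts to $\beta_{aj}/t$. This identification respects weights. Then:
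$$
S_a=\frac1t\sum_j\gamma_{a+1,j}\beta_{aj}+S'_a
$$
where $S_a'$ is left multiplication of $g'$ by the $\fm$--component of $(g'')^{-1}E_{a,a+1}g''$.

For the trivial character, the BRST cohomology of $\CD'$ is $\BC$ (\cite[Theorem 2.1]{V}, applied as in \cite[Section 3]{ACL}). The currents of left multiplication are closed and have conformal weight $1$, so their classes vanish. Now, $\chi(\log g')$ is an additive character of $\exp\fm$. The exponential of its zero mode is therefore an automorphism of $\CD'$, which shifts the left and right currents of $y\in\fm$ by $\pm\chi(y)$. Hence the cohomology for the character $\chi$ is also $\BC$, and the class of the left current of $y$ is $\pm\chi(y)$, with a sign independent of $y$.

The functional $\chi$ is a character of the Lie algebra of strictly upper triangular matrices, and it vanishes on $\fm''$. So the class of $S'_a$ is $\pm\chi(E_{a,a+1})=\pm\e\chi_a$. Choosing $\e=\pm1/t$, we conclude that $H(\fm,\CD)=\CD''$, and that the class of $S_a$ is $X_{a+1,a}/t$.

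Apply $H(\fm,-)$ to \eqref{eqn:wakimoto}. By Proposition \ref{prop:exchange}, we obtain a homomorphism:
$$
W^\kappa(\fsl_N,f)\longrightarrow\CD''\otimes\pi\longrightarrow V/hV
$$
The operators $\Res Y(S_ae^{\alpha_a},z)$ commute with the currents of $\fm$. So they are chain maps, and up to a scalar they induce the operators \eqref{eqn:q0}. Hence the image of our homomorphism lies in $K$. Finally, $\partial\delta$ generates a non-degenerate Heisenberg algebra, which lies in $K$ and commutes with $\CD''\otimes\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}] By Proposition \ref{prop:additive}, we may use the additive version. By Proposition \ref{prop:flat}, we have $\CW_\br=\bigcap_a\Ker Q_a$ and $\CW_\br/h\CW_\br=K$. The homomorphism of Proposition \ref{prop:map} is injective, because its domain is simple by fact (2). For every $d$, we therefore have:
$$
\dim W^\kappa(\fgl_N,f)_d\leq\dim K_d\leq\dim R_d\leq\dim W^\kappa(\fgl_N,f)_d
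$$
The middle inequality is \eqref{eqn:upper}, and the last one follows by comparing Proposition \ref{prop:invariants} with fact (1). Hence $K\cong W^\kappa(\fgl_N,f)$. The module $\CW_\br$ is $h$--adically complete and torsion-free, so any lift of a basis of $K$ is a topological basis of $\CW_\br$. Lifting the free generators in fact (1) yields the PBW basis.
\end{proof}

\end{document}
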